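\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{nothing}[subsection]{}
\newtheorem{example}[subsection]{Example}
\newtheorem{question}[subsection]{Question}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\amax}{a_{\max}}
\newcommand{\amin}{a_{\min}}

\title{Rationality of terminal Fano hypersurfaces of large degree}
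\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X \subset \PP(a_0,\dots,a_{n+1})$ be a very general well-formed quasismooth terminal Fano hypersurface of degree $d$. Okada characterized the rationality of $X$ for $n=3$ by a condition which forces $d \le 2\max_i a_i$, and asked whether $X$ can be rational without satisfying it when $n$ is larger. Esser showed that it can for $n \ge 6$. We settle the two remaining dimensions, $n=4$ and $n=5$. More generally, for every $n\ge4$ we give a family with $d > \frac n2 \max_i a_i$ whose quasismooth members are all terminal, Fano and rational. Finally, we prove that $d \le (\frac n2+2)\max_i a_i$ for every well-formed quasismooth terminal hypersurface of dimension $n\ge4$ whose equation has lattice width one.
\end{abstract}

\section{Introduction}

Let $X \subset \PP(a_0,\dots,a_{n+1})$ be a well-formed quasismooth hypersurface of degree $d$ over $\C$, where $a_0 \le \dots \le a_{n+1} = \amax$. An elementary projection argument shows that $X$ is rational whenever
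\begin{equation}\label{criterion}
d < 2a_{n+1} \quad\text{or}\quad d = 2a_{n+1} = 2a_n .
\end{equation}
In ordinary projective space, this is the case of hyperplanes and quadrics. Okada proved in \cite[Theorem 1.2]{Okada} that the converse holds when $X$ is a very general terminal Fano threefold. His theorem concerns $130$ families, and completes the results of Clemens and Griffiths \cite{CG} on the cubic and of Cheltsov and Park \cite{CP} on the $95$ families of index one. He then raised the following question, which is the first part of Question 1.3 in \cite{Okada}.

\begin{question}\label{OkadaQuestion}
Let $X \subset \PP(a_0,\dots,a_{n+1})$ be a very general well-formed quasismooth terminal Fano hypersurface of dimension $n \ge 3$. Can $X$ be rational when \eqref{criterion} fails?
\end{question}

Esser \cite[Theorem 1.2]{Esser} gave an affirmative answer for all $n \ge 6$. In dimensions $4$ and $5$ he obtained examples with klt singularities, and he records the terminal case as open. He also observed that, for $n\ge7$, terminal examples arise from a construction of Artebani and Chitayat \cite{Chitayat}.

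We answer Question \ref{OkadaQuestion} in all dimensions. The difficulty is that our rationality argument needs the monomials of degree $d$ to be scarce, whereas weights with that property usually produce non-terminal singularities. We therefore begin with an arithmetic statement. A system $(d;a_0,\dots,a_{n+1})$ is called \textit{admissible} if it satisfies three numerical conditions (see Definition \ref{admissibleDef}) which guarantee that the general hypersurface is quasismooth, terminal and Fano. We write $a^{(k)}$ for a weight $a$ repeated $k$ times.

\begin{theoremA}
The following systems are admissible, where $m\ge4$ is any integer.
\begin{enumerate}[\rm(i)]
\item $(41;\ 8,9,11,13,14,15)$.
\item $(19;\ 4,4,5,5,6,7,7)$.
\item $\big(mp+q;\ p^{(m-2)},\, p+1,\, p+m-1,\, q-m,\, q-1,\, q^{(m-2)}\big)$, where $p=(m-2)(m^2-m+1)$ and $q=(m-1)(m^2-m+1)$.
\item $\big(m^3-m;\ (m^2-m-1)^{(2)},\, (m^2-m)^{(m-2)},\, (m^2-1)^{(m-1)},\, (m^2)^{(2)}\big)$.
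\end{enumerate}
\end{theoremA}

The corresponding hypersurfaces have dimensions $4$, $5$, $2m-2$ and $2m-1$. In each case, the restrictions on writing $d$ as a sum of weights force the equation to have \textit{width one} (Definition \ref{widthDef}), so that it becomes linear in one variable after a monomial change of coordinates. This leads to our main result, Theorem \ref{mainTheorem}.

\begin{thmnonumber}
For every $n \ge 4$ there are positive integers $d,a_0,\dots,a_{n+1}$ with $d > \frac n2\,\amax$ such that the general hypersurface of degree $d$ in $\PP(a_0,\dots,a_{n+1})$ is quasismooth, and every quasismooth one is a well-formed rational Fano variety with terminal singularities.
\end{thmnonumber}

Thus the answer to Question \ref{OkadaQuestion} is affirmative exactly when $n\ge4$. The two open cases are settled by
$$
X_{41}\subset\PP(8,9,11,13,14,15) \qquad\text{and}\qquad X_{19}\subset\PP(4,4,5,5,6,7,7).
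$$
The theorem also gives larger values of $d/\amax$ in high dimension than the earlier constructions do. This ratio is less than $3$ for Esser's series of loop hypersurfaces, and at most $\frac{n-1}2$ for the terminal examples of Artebani--Chitayat type (Remark \ref{comparison}).

The rationality constructions of Koll\'ar \cite{Kollar}, of Artebani and Chitayat, and of Esser can all be explained by width one (Remark \ref{earlier}). Our last result, Theorem \ref{upperBound}, shows that no argument of this kind can replace $\frac n2$ in the main theorem by $\frac n2+2$.

\begin{thmnonumber}
Let $n\ge4$ and let $X_f\subset\PP(a_0,\dots,a_{n+1})$ be a well-formed quasismooth terminal hypersurface of degree $d$. If $f$ has width one, then $d\le(\frac n2+2)\,\amax$.
\end{thmnonumber}

\section*{Notation}

The conventions below are in force in all sections.

\begin{itemize}
\item We write $\N=\{0,1,2,\dots\}$. For a set $W$ of positive integers, $\langle W\rangle$ is the set of $\N$-linear combinations of its elements. The fractional part of $\xi\in\Q$ is $\{\xi\}=\xi-\lfloor\xi\rfloor$.

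\item A \textit{system} is a tuple $(d;a_0,\dots,a_{n+1})$ of positive integers with $n\ge2$. The $a_i$ are its \textit{weights}, the least and greatest being $\amin$ and $\amax$. Given a system and $\xi\in\Q$, we put
$$
\sigma(\xi)=\sum_{i=0}^{n+1}\{a_i\xi\}-\{d\xi\}.
$$

\item The ground field is $\C$ unless an arbitrary field $\bk$ is mentioned. The variable $x_i$ has degree $a_i$, and $X_f\subset\PP=\PP(a_0,\dots,a_{n+1})$ is the hypersurface defined by a nonzero homogeneous polynomial $f$ of degree $d$. Its \textit{punctured cone} is the scheme $C_f=V(f)\setminus\{0\}\subset\mathbb A^{n+2}$.

\item The hypersurface $X_f$ is \textit{quasismooth} if $C_f$ is smooth. It is \textit{well-formed} if any $n+1$ of the weights have greatest common divisor $1$ and $X_f\cap\operatorname{Sing}\PP$ has codimension at least $2$ in $X_f$.

\item For $e\in\Q^{n+2}$, the \textit{$e$-degree} of a monomial $x^\alpha=\prod_i x_i^{\alpha_i}$ is $\sum_i e_i\alpha_i$. Its \textit{total degree} is $\sum_i\alpha_i$.
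\end{itemize}

\section{An Arithmetic Theorem}\label{Sec:Statement}

This section contains the numerical input for Section \ref{Sec:Okada}. We postpone its proof to Section \ref{Sec:Proof}.

\begin{definition}\label{admissibleDef}
A system $(d;a_0,\dots,a_{n+1})$ is \textit{admissible} if it has the following three properties.
\begin{itemize}
\item[(Q)] For each nonempty $I\subseteq\{0,\dots,n+1\}$, the semigroup $\Gamma_I=\langle a_i : i\in I\rangle$ either contains $d$, or contains $d-a_j$ for at least $|I|$ indices $j\notin I$.
\item[(T)] We have $\sigma(\xi)>1$ for every $\xi\in\Q\setminus\Z$ such that $a_i\xi\in\Z$ for some $i$.
\item[(F)] We have $\sum_i a_i>d$.
\end{itemize}
\end{definition}

\begin{theoremA}
The following systems are admissible, where $m\ge4$ is any integer.
\begin{enumerate}[\rm(i)]
\item $(41;\ 8,9,11,13,14,15)$.
\item $(19;\ 4,4,5,5,6,7,7)$.
\item $\big(mp+q;\ p^{(m-2)},\, p+1,\, p+m-1,\, q-m,\, q-1,\, q^{(m-2)}\big)$, where $p=(m-2)(m^2-m+1)$ and $q=(m-1)(m^2-m+1)$.
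\item $\big(m^3-m;\ (m^2-m-1)^{(2)},\, (m^2-m)^{(m-2)},\, (m^2-1)^{(m-1)},\, (m^2)^{(2)}\big)$.
\end{enumerate}
\end{theoremA}

\begin{remark}
One cannot reach dimensions $4$ and $5$ simply by putting $m=3$. System (iv) then fails (Q) for the two weights equal to $9$. System (iii) becomes $(35;7,8,9,11,13,14)$, and neither of the rationality criteria in Corollary \ref{twoCriteria} applies to it, because $35=5\cdot7$.
\end{remark}

\section{Rationality of Hypersurfaces of Width One}\label{Sec:Width}

\begin{nothing}\label{basic}
Let $X_f\subset\PP(a_0,\dots,a_{n+1})$ be quasismooth of degree $d>\amax$ over a field $\bk$. Then $f$ is irreducible: two nonconstant factors would have a common zero other than the origin, and $C_f$ would be singular there. Next, at the $i$-th coordinate vector, either $f$ or one of its partial derivatives is nonzero. Hence
\begin{equation}\label{pointer}
\text{for each $i$, some monomial $x_i^{b}x_j$ occurs in $f$, and } b=\frac{d-a_j}{a_i}\ge\frac d{\amax}-1 .
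\end{equation}
Here $j=i$ is allowed.
\end{nothing}

\begin{nothing}\label{standard}
We need three standard results over $\C$.
\begin{enumerate}[\rm(a)]
\item If a system satisfies (Q), then the general hypersurface of degree $d$ is quasismooth \cite[Theorem 8.1]{Fletcher}.
\item If $X$ is a well-formed quasismooth hypersurface, then $\mathcal O_X(K_X)\cong\mathcal O_X(d-\sum_i a_i)$ \cite[Theorem 3.3.4]{Dolgachev}, \cite[6.14]{Fletcher}. So $X$ is Fano when (F) holds.
\item The \textit{age} of a matrix with eigenvalues $\exp(2\pi\sqrt{-1}\,\theta_j)$, $0\le\theta_j<1$, is $\sum_j\theta_j$. If $G\subset \mathrm{GL}_n(\C)$ is a finite cyclic group without quasi-reflections, then $\C^n/G$ is terminal if and only if every nontrivial element of $G$ has age greater than $1$. This is the Reid--Tai criterion \cite[Theorem 4.11]{Reid}.
\end{enumerate}
\end{nothing}

It is convenient to restate \ref{standard}(c) in terms of $\sigma$. Let $\C^*$ act on $\C^{n+2}$ with weights $a_i$, and write $g_\xi=\exp(2\pi\sqrt{-1}\,\xi)\in\C^*$.

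\begin{lemma}\label{terminalLemma}
Let $X_f$ be quasismooth. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $X_f$ is well-formed and terminal;
\item $\sigma(\xi)>1$ for every $\xi\in\Q\setminus\Z$ such that $g_\xi$ fixes a point of $C_f$.
\end{enumerate}
In particular, {\rm(T)} implies {\rm(a)}.
\end{lemma}

\begin{proof}
Let $x\in C_f$, let $G\subset\C^*$ be its stabilizer, and let $V$ be the quotient of $T_xC_f$ by the tangent line to the orbit of $x$. Near the image of $x$, the variety $X_f$ is analytically isomorphic to $V/G$. The differential of $f$ at $x$ is a surjection $\C^{n+2}\to\C$ with kernel $T_xC_f$, and it is $G$-equivariant if $G$ acts on $\C$ with weight $d$. Also, $G$ acts trivially on the orbit. So an element $g_\xi\in G$ has age $\sigma(\xi)$ on $V$.

Recall that if any $n+1$ of the weights are relatively prime, then $\operatorname{Sing}\PP$ is the image of the set of points with nontrivial stabilizer \cite[5.15]{Fletcher}. So if (a) holds, each $G$ acts on $V$ faithfully and without quasi-reflections, and \ref{standard}(c) gives (b).

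Assume (b). If a prime $\ell$ divided $n+1$ of the weights, the fixed space of $g_{1/\ell}$ would have dimension at least $2$ and would meet $C_f$, while $\sigma(1/\ell)<1$. So no such prime exists. A matrix of age greater than $1$ has at least two eigenvalues different from $1$. Therefore the points with nontrivial stabilizer have codimension at least $2$ in $C_f$. Thus $X_f$ is well-formed, and it is terminal by \ref{standard}(c).

Finally, if $g_\xi$ fixes a nonzero vector then $a_i\xi\in\Z$ for some $i$, so (T) implies (b).
\end{proof}

\begin{definition}\label{widthDef}
A homogeneous polynomial $f$ has \textit{width one} if there are $e\in\Z^{n+2}$ and $k\in\Z$ such that the set of $e$-degrees of the monomials occurring in $f$ is $\{k,k+1\}$.
\end{definition}

The next statement is a familiar property of Newton polytopes of lattice width one; see \cite[Section 3]{NO} or \cite[Example 4.3]{Batyrev}. We include the short proof in our setting.

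\begin{proposition}\label{widthRational}
Let $\bk$ be a field and let $f\in\bk[x_0,\dots,x_{n+1}]$ be homogeneous, irreducible and of width one. Then $X_f$ is rational over $\bk$.
\end{proposition}

\begin{proof}
Write $f=A+B$, where $A$ and $B$ collect the terms of $e$-degree $k$ and $k+1$ respectively. Choose monomials $x^\alpha$ of $A$ and $x^\beta$ of $B$, and define
$$
M=\Big\{\gamma\in\Z^{n+2} : \sum_i a_i\gamma_i=0\Big\},\qquad M_0=\Big\{\gamma\in M : \sum_i e_i\gamma_i=0\Big\}.
$$
The element $\beta-\alpha$ of $M$ has $e$-degree $1$. Hence $M=M_0\oplus\Z(\beta-\alpha)$ and $M_0\cong\Z^n$. With $z=x^{\beta-\alpha}$, the coordinate ring of the open torus of $\PP$ is $\bk[M]=\bk[M_0][z^{\pm1}]$, and
$$
f/x^\alpha=A_0+zB_0, \qquad\text{where } A_0=A/x^\alpha \text{ and } B_0=B/x^\beta \text{ lie in } \bk[M_0]\setminus\{0\}.
$$
As $f$ is irreducible and is not a monomial, $\bk[M]/(A_0+zB_0)$ is the coordinate ring of a dense open subset of the integral scheme $X_f$. A nonzero multiple of $A_0+zB_0$ involves at least two powers of $z$, so $\bk[M_0]$ injects into this ring. Since $z=-A_0/B_0$ on $X_f$, the function field of $X_f$ is the fraction field of $\bk[M_0]$.
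\end{proof}

\begin{remark}\label{earlier}
The earlier constructions fit into Proposition \ref{widthRational} as follows. Artebani and Chitayat \cite[Section 3]{Chitayat} consider $g+h$, where $g$ and $h$ are forms of relatively prime total degrees $a$ and $c$ in disjoint sets of variables. Choose integers $s,t$ with $as-ct=1$, and give the two sets of variables $e$-degrees $s$ and $t$. In the constructions of Koll\'ar \cite[Section 5]{Kollar} and Esser \cite[Theorem 3.2]{Esser}, the exponents of $f$ are the vertices of a unimodular simplex in a translate of $M$, and $e$ can be chosen to separate one vertex from the others. For the quadric bundles of \cite[Theorem 3.3]{Esser}, the monomials have degrees $1$ and $2$ in a subset of the variables, and $e$ is the indicator function of that subset.
\end{remark}

\begin{corollary}\label{twoCriteria}
Suppose that a system $(d;a_0,\dots,a_{n+1})$ satisfies one of the following:
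\begin{enumerate}[\rm(a)]
\item $d$ is odd, $d>2\amax$, some weight is even, and $d<5a_i$ for every odd weight $a_i$;
\item $\amin<\amax$, and $(m-1)\amax<d<(m+2)\amin$ for some integer $m\ge3$.
\end{enumerate}
If $X_f$ is a quasismooth hypersurface of degree $d$ over a field $\bk$, then $f$ has width one and $X_f$ is rational over $\bk$.
\end{corollary}

\begin{proof}
By \ref{basic} and Proposition \ref{widthRational}, only the width needs to be checked.

Assume (a). For a monomial of degree $d$, let $\nu$ be its total degree in the variables of odd weight. Then $\nu$ is odd and $\nu<5$. Apply \eqref{pointer}, in which $b\ge2$. A variable of even weight yields a monomial of $f$ with $\nu=1$, and a variable of odd weight yields one with $\nu=3$. Put $e_i=\lfloor a_i/2\rfloor$. The $e$-degree of a monomial of degree $d$ is $(d-\nu)/2$, so $f$ has width one.

Assume (b). Every monomial of degree $d$ has total degree $m$ or $m+1$. Suppose all monomials of $f$ had the same total degree $k\ge3$. Then \eqref{pointer} would give $(k-1)\amax+a_j=(k-1)\amin+a_l$ for some $j,l$. So $(k-1)(\amax-\amin)\le\amax-\amin$, which is false. Hence both total degrees occur, and we take $e=(1,\dots,1)$.
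\end{proof}

The examples of Koll\'ar and Chitayat show that width one alone places no bound on $d/\amax$ in a given dimension. For terminal hypersurfaces there is a linear bound.

\begin{theorem}\label{upperBound}
Let $n\ge4$ and let $X_f\subset\PP(a_0,\dots,a_{n+1})$ be a well-formed quasismooth terminal hypersurface of degree $d$. If $f$ has width one, then $d\le(\frac n2+2)\,\amax$.
\end{theorem}

\begin{proof}
Let $R=d/\amax$; we may assume $R>2$. Write $f=A+B$, with $A$ of $e$-degree $k$ and $B$ of $e$-degree $k+1$. Let $\lambda$ and $\mu$ be the least and the greatest of the numbers $e_i/a_i$. We have $\lambda<\mu$, since the $e$-degree is not constant on the monomials of $f$. Define nonzero vectors $u,v$ with nonnegative entries by
$$
u_i=e_i-\lambda a_i,\qquad v_i=\mu a_i-e_i ,
$$
and put $s=k-\lambda d$ and $t=\mu d-k-1$. The polynomials $A,B$ have $u$-degrees $s,s+1$ and $v$-degrees $t+1,t$. In particular $s,t\ge0$. With $\Lambda=s+t+1=(\mu-\lambda)d$, we have
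\begin{equation}\label{uplusv}
u_i+v_i=\Lambda a_i/d\le\Lambda/R\quad\text{for all } i .
\end{equation}
Replacing $e$ by $-e$ interchanges $(u,s,A)$ with $(v,t,B)$.

Let $L_u\subset\C^{n+2}$ be the span of the coordinate axes with $u_i=0$. Call $u$ \textit{good} if $L_u$ meets $C_f$, and likewise for $v$. We claim that
\begin{equation}\label{goodClaim}
\text{if $u$ is good, then}\quad s\le\Lambda/R\quad\text{and}\quad\sum_i u_i\ge s+1 .
\end{equation}
Choose $x\in L_u\cap C_f$ and $l$ with $\frac{\partial f}{\partial x_l}(x)\ne0$. Some monomial of $f$ is the product of $x_l$ and a monomial of $u$-degree $0$, so $u_l\in\{s,s+1\}$. The first inequality now follows from \eqref{uplusv}. For the second, suppose first that $\lambda\notin\Z$ and let $\xi=-\lambda$. Then $\{a_i\xi\}=\{u_i\}$ and $\{d\xi\}=\{u_l\}$, and $g_\xi$ fixes $x$. Lemma \ref{terminalLemma} gives $\sum_{i\ne l}u_i\ge\sigma(\xi)>1$, as needed. If $\lambda\in\Z$, then $s$ and the $u_i$ are integers, so the inequality can fail only if $u_l=s$ and $u_i=0$ for all $i\ne l$. In that case $s>0$, so $x_l$ divides both $A$ and $B$. This contradicts the irreducibility of $f$, and \eqref{goodClaim} is proved.

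Suppose that $u$ and $v$ are both good. By \eqref{uplusv} and \eqref{goodClaim},
$$
(n+2)\Lambda/R\ \ge\ \sum_i(u_i+v_i)\ \ge\ \Lambda+1
\qquad\text{and}\qquad
2\Lambda/R\ \ge\ s+t\ =\ \Lambda-1 .
$$
Adding these gives $R\le\frac n2+2$.

By symmetry, it remains to treat the case where $u$ is not good. Then $L_u$ is a single coordinate axis, say that of $x_j$, and a power of $x_j$ occurs in $f$. So $s=0$, and $A$ is a scalar multiple of that power. It follows that $v$ is good, since otherwise $f$ would involve only two variables, contrary to \eqref{pointer}. Applying \eqref{goodClaim} to $v$ gives $t\le(t+1)/R$, that is, $t\le\frac1{R-1}$. Hence $v_j\le\Lambda/R\le\frac1{R-1}$. For $i\ne j$, the monomial supplied by \eqref{pointer} belongs to $B$, so $v_i\le\frac t{R-1}\le\frac1{(R-1)^2}$. Therefore
$$
1\le\sum_i v_i\le\frac1{R-1}+\frac{n+1}{(R-1)^2},
$$
which says that $(R-1)(R-2)\le n+1$. If $R>\frac n2+2$, the left side exceeds $(\frac n2+1)\frac n2\ge n+2$. So $R\le\frac n2+2$ in this case too.
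\end{proof}

\section{The Answer to Okada's Question}\label{Sec:Okada}

We now combine Theorem A with the criteria of Section \ref{Sec:Width}.

\begin{theorem}\label{mainTheorem}
For every $n\ge4$ there is a system $(d;a_0,\dots,a_{n+1})$ with $d>\frac n2\,\amax$ such that the hypersurfaces of degree $d$ in $\PP(a_0,\dots,a_{n+1})$ have the following properties.
\begin{enumerate}[\rm(a)]
\item Over $\C$, the general one is quasismooth, and every quasismooth one is a well-formed Fano variety with terminal singularities.
\item Over any field $\bk$, every quasismooth one is rational over $\bk$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $n\ge4$, Theorem A provides an admissible system with $n+2$ weights. Property (a) follows from \ref{standard}(a), Lemma \ref{terminalLemma} and \ref{standard}(b). It remains to check the inequality $d>\frac n2\amax$ and one of the hypotheses of Corollary \ref{twoCriteria}.

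For $n=4$ we use system (i). Since $2\cdot15<41<5\cdot9$, the inequality holds and Corollary \ref{twoCriteria}(a) applies.

For $n=5$ we use system (ii). We have $\frac{19}7>\frac52$ and $2\cdot7<19<5\cdot4$, so Corollary \ref{twoCriteria}(b) applies with $m=3$.

For $n=2m-2\ge6$ we use system (iii). Here $\amin=p$, $\amax=q$ and $d=(m^2-m-1)(m^2-m+1)$. So
$$
\frac d{\amax}=m-\frac1{m-1}>m-1=\frac n2 .
$$
Also $d<(m+2)p$, because $m^2-m-1<m^2-4$ for $m\ge4$. Thus Corollary \ref{twoCriteria}(b) applies.

For $n=2m-1\ge7$ we use system (iv). Here $d/\amax=m-\frac1m>\frac n2>m-1$ and $(m+2)\amin-d=m^2-2m-2>0$. Again Corollary \ref{twoCriteria}(b) applies.
\end{proof}

\begin{corollary}\label{answer}
Let $n\ge3$. There is a family of well-formed quasismooth terminal Fano hypersurfaces of dimension $n$ which fails \eqref{criterion} and whose very general member is rational if and only if $n\ge4$.
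\end{corollary}

\begin{proof}
For $n\ge4$, the families of Theorem \ref{mainTheorem} have $d>2\amax$. For $n=3$, a very general member is rational only if \eqref{criterion} holds, by \cite[Theorem 1.2]{Okada}.
\end{proof}

\begin{example}
We describe the fourfold explicitly, indexing each variable by its weight. There are nine monomials of degree $41$, and $f=f_1+f_3$ with
\begin{align*}
f_1&=c_1x_8^4x_9+c_2x_8^2x_{14}x_{11}+c_3x_{14}^2x_{13},\\
f_3&=c_4x_{14}x_9^3+x_8\big(c_5x_9^2x_{15}+c_6x_9x_{11}x_{13}+c_7x_{11}^3\big)+c_8x_{11}x_{15}^2+c_9x_{13}^2x_{15}.
\end{align*}
Multiplying the four variables of odd weight by $\tau\in\C^*$ transforms $f$ into $\tau(f_1+\tau^2f_3)$. The two roots $\pm\tau$ of $f_1+\tau^2f_3$ give the same point of $\PP(8,9,11,13,14,15)$. So $X_f$ meets a general orbit of this action exactly once, and is birational to the quotient torus.
\end{example}

\begin{remark}\label{comparison}
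Consider a quasismooth hypersurface of Artebani--Chitayat type, of degree $ac$ in $\PP(c^{(k)},a^{(\ell)})$, where $2\le a<c$, $\gcd(a,c)=1$ and $k,\ell\ge2$. The least value of $\sigma$ on $\frac1a\Z\setminus\Z$ is $k/a$, and its least value on $\frac1c\Z\setminus\Z$ is $\ell/c$. By Lemma \ref{terminalLemma}, the hypersurface is well-formed and terminal only if $k>a$ and $\ell>c$. Then $n\ge a+c$, so $d/\amax=a\le\frac{n-1}2$.
\end{remark}

The second part of \cite[Question 1.3]{Okada}, which asks for a very general member that is stably rational but not rational, is not addressed here. Theorems \ref{upperBound} and \ref{mainTheorem} suggest a further problem.

\begin{question}
Does every rational very general well-formed quasismooth terminal Fano hypersurface of dimension $n$ satisfy $d\le(\frac n2+2)\,\amax$?
\end{question}

\section{Proof of Theorem A}\label{Sec:Proof}

Lemma \ref{QFLemma} establishes (Q) and (F) for all four systems, and Lemmas \ref{smallT}--\ref{oddT} establish (T). For the two infinite series we bound $\sigma$ by means of the linear relations among the weights and the degree, as Esser does for loop polynomials in \cite[Proposition 4.1]{Esser}.

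\begin{nothing}\label{relations}
We first list these relations. In system (i),
\begin{equation}\label{rel41}
41=4\cdot8+9=3\cdot9+14=2\cdot14+13=2\cdot13+15=2\cdot15+11=3\cdot11+8 .
\end{equation}
In system (iii), put $y_1=p+1$, $y_2=p+m-1$, $z_1=q-1$ and $z_2=q-m$. From $(m-1)p=(m-2)q$ and $q-p=m^2-m+1$ we get
\begin{equation}\label{relEven}
d=mp+q=(m-1)q+p=my_1+z_2=(m-1)z_2+z_1=(m-1)z_1+y_2=my_2+y_1 .
\end{equation}
In system (iv), put $w_1=m^2-m-1$, $w_2=m^2-m$, $w_3=m^2-1$ and $w_4=m^2$. Then
\begin{equation}\label{relOdd}
d=(m+1)w_2=mw_3=mw_1+w_4=(m-1)w_4+w_2 .
\end{equation}
We shall repeatedly use the following observation. If $d=\sum_i b_ia_i$ with $b_i\in\N$, then $\sum_i b_i\{a_i\xi\}-\{d\xi\}$ is an integer greater than $-1$, and so belongs to $\N$.
\end{nothing}

\begin{lemma}\label{QFLemma}
The systems {\rm(i)--(iv)} satisfy {\rm(Q)} and {\rm(F)}.
\end{lemma}

\begin{proof}
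The sums of the weights are $70$, $38$, $m(p+q)-1$ and $mw_2+(m+1)w_3$. Each exceeds the corresponding degree, so (F) holds.

For (i) and (iii), relations \eqref{rel41} and \eqref{relEven} give a permutation $\pi$ of the indices such that $d-a_{\pi(i)}\in\langle a_i\rangle$ for all $i$. If $\pi(I)$ meets $I$, then $d\in\Gamma_I$. Otherwise the elements of $\pi(I)$ are the $|I|$ indices required in (Q).

For the other two systems, suppose $d\notin\Gamma_I$ and let $W=\{a_i : i\in I\}$.

In (ii) we have $19=4+3\cdot5=3\cdot4+7=5+2\cdot7=2\cdot6+7$. So $W$ is a singleton, $\{4,6\}$ or $\{5,6\}$. If $W$ is $\{4\}$, $\{5\}$, $\{6\}$ or $\{7\}$, then $|I|\le2$, and we use the two indices of weight $7$, $4$, $7$ or $5$ respectively. If $W=\{4,6\}$, then $|I|\le3$, and we use the four indices of weights $5$ and $7$. If $W=\{5,6\}$, then $|I|\le3$, and we use the four indices of weights $4$ and $7$.

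In (iv), relations \eqref{relOdd} show that $W$ is $\{w_1\}$ or $\{w_4\}$, so $|I|\le2$. We use the two indices of weight $w_4$ in the first case, and the $m-2\ge2$ indices of weight $w_2$ in the second.
\end{proof}

\begin{lemma}\label{smallT}
The systems {\rm(i)} and {\rm(ii)} satisfy {\rm(T)}.
\end{lemma}

\begin{proof}
We must show that $r\sigma(k/r)>r$ for each weight $r$ and $1\le k<r$. Delete one weight congruent to $d$ modulo $r$, and list the nonzero residues of the remaining weights. Then $r\sigma(k/r)$ is obtained by multiplying each listed residue by $k$, reducing modulo $r$, and adding. The results are as follows.
$$
\begin{array}{c|c|l|l}
d & r & \text{residues} & r\sigma(k/r)\ \text{ for } k=1,\dots,r-1\\ \hline
41 & 8 & 3,5,6,7 & 21,18,15,12,17,14,11\\
 & 9 & 2,4,6,8 & 20,22,15,26,10,12,14,16\\
 & 11 & 2,3,4,9 & 18,25,21,17,24,20,27,23,19,26\\
 & 13 & 1,8,9,11 & 29,19,22,25,15,18,34,37,27,30,33,23\\
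 & 14 & 1,8,9,11 & 29,16,31,18,33,34,21,22,23,38,25,40,27\\
 & 15 & 8,9,13,14 & 44,28,42,26,25,24,23,37,36,20,34,18,32,16\\ \hline
19 & 4 & 1,1,2,3 & 7,6,9\\
 & 5 & 1,2,2,4 & 9,13,7,11\\
 & 6 & 1,4,4,5,5 & 19,14,9,16,11\\
 & 7 & 4,4,5,6 & 19,10,15,13,18,9
\end{array}
$$
In every row, all entries of the last column exceed $r$.
\end{proof}

\begin{lemma}\label{evenT}
The system {\rm(iii)} satisfies {\rm(T)}.
\end{lemma}

\begin{proof}
Fix $\xi$ as in (T), and write $\sigma=\sigma(\xi)$ and $\delta=\{d\xi\}$. Let $P,Q,Y_1,Y_2,Z_1,Z_2$ be the fractional parts of $p\xi,q\xi,y_1\xi,y_2\xi,z_1\xi,z_2\xi$. At least one of these six numbers vanishes. By \eqref{relEven},
\begin{equation}\label{vanishing}
\text{if $P$, $Q$, $Y_1$, $Z_2$, $Z_1$ or $Y_2$ is zero, then $\delta$ equals $Q$, $P$, $Z_2$, $Z_1$, $Y_2$ or $Y_1$ respectively.}
\end{equation}
In particular, $\delta$ is one of the six numbers. Since $y_1-p=q-z_1=1$ and $\xi\notin\Z$, we also have
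\begin{equation}\label{positive}
P+Y_1>0\qquad\text{and}\qquad Q+Z_1>0 .
\end{equation}
The identities $y_1+z_1=p+q$ and $y_1+y_2+z_2=2p+q$ show that
$$
\eta=Y_1+Z_1-P-Q\qquad\text{and}\qquad\varepsilon=Y_1+Y_2+Z_2-2P-Q
$$
are integers. With $E=Y_1+Y_2+Z_1+Z_2$, the assumption $m\ge4$ gives
\begin{equation}\label{sigmaEven}
\sigma=(m-2)(P+Q)+E-\delta\ \ge\ (2P+Q)+(Q+E-\delta).
\end{equation}
If $P+Q\ge1$, then $\sigma\ge2-\delta>1$. So we assume $P+Q<1$. Then $\eta\ge0$, so $P+Q\le E$. Each of the six numbers is therefore at most $E$, and hence $\delta\le E$.

\medskip
Consider first the case $\varepsilon<0$. Then $2P+Q\ge1+Y_1+Z_2$, so
$$
\sigma\ge1+(Y_1+Z_2)+(Q+E-\delta),
$$
where both bracketed terms are nonnegative. If $\delta=0$, the second is positive by \eqref{positive}. If $\delta\ne0$, the first is positive by \eqref{vanishing}. Thus $\sigma>1$.

\medskip
Now let $\varepsilon\ge0$. Substituting $E=2P+Q+\varepsilon+Z_1$ in \eqref{sigmaEven} gives
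$$
\sigma=(mP+Q-\delta)+\varepsilon+\big((m-2)Q+Z_1\big).
$$
The first two terms belong to $\N$, and the third is positive by \eqref{positive}. So $\sigma>1$ unless the first two terms vanish, and we may assume that
\begin{equation}\label{lastCase}
\delta=mP+Q,\qquad Y_1+Y_2+Z_2=2P+Q,\qquad \sigma=(m-2)Q+Z_1 .
\end{equation}
The relation $d=(m-1)q+p$ then gives
\begin{equation}\label{integerQ}
(m-2)Q-(m-1)P=(m-1)Q+P-\delta\in\N .
\end{equation}

Suppose $P=0$. Then $Y_1>0$ by \eqref{positive}, so \eqref{lastCase} gives $\delta=Q>Y_2$. By \eqref{vanishing}, it follows that $Z_1>0$. By \eqref{integerQ}, $(m-2)Q$ is a positive integer. Hence $\sigma>1$.

Suppose $P>0$. By \eqref{lastCase}, $\delta$ is greater than each of $P,Q,Y_1,Y_2,Z_2$, so $Z_1=\delta=mP+Q$. Then $\eta=Y_1+(m-1)P$ is a positive integer. We have $(m-2)Q>P$ by \eqref{integerQ}, and $Y_1\le2P+Q$ by \eqref{lastCase}. Therefore
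$$
\sigma=(m-2)Q+mP+Q>(m+1)P+Q\ge\eta\ge1 . \qedhere
$$
\end{proof}

\begin{lemma}\label{oddT}
The system {\rm(iv)} satisfies {\rm(T)}.
\end{lemma}

\begin{proof}
Fix $\xi$ as in (T), and write $\sigma=\sigma(\xi)$, $\delta=\{d\xi\}$ and $\theta_i=\{w_i\xi\}$. Some $\theta_i$ is zero, and
$$
\sigma=2\theta_1+(m-2)\theta_2+(m-1)\theta_3+2\theta_4-\delta .
$$
Since $w_2-w_1=w_4-w_3=1$, we have $\theta_1\ne\theta_2$, $\theta_3\ne\theta_4$ and $\theta_1+\theta_4\equiv\theta_2+\theta_3\pmod\Z$.

\medskip
Consider first the case where $\theta_2=0$ or $\theta_3=0$. Then $\delta=0$ and $\theta_1+\theta_4>0$. If $\theta_1+\theta_4\ge1$ then $\sigma\ge2$, so we may assume that $\theta_1+\theta_4=\theta_2+\theta_3$. If $\theta_2=0$, then $m\theta_3$ is a positive integer by \eqref{relOdd}, and $\sigma=(m+1)\theta_3>1$. If $\theta_3=0$, then
$$
\sigma=m\theta_2\ge(m-1)\theta_4+\theta_2 ,
$$
and the right side is a positive integer by \eqref{relOdd}. Moreover $\theta_2\ne\frac1m$, because $(m+1)\theta_2\in\Z$. So $\sigma>1$.

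\medskip
Now let $\theta_2$ and $\theta_3$ be positive. By \eqref{relOdd}, either $\theta_1=0$ and $\delta=\theta_4$, or $\theta_4=0$ and $\delta=\theta_2$. In both cases $\sigma>\theta_2+\theta_3$, since $m\ge4$. So we may assume that $\theta_2+\theta_3<1$, and then $\theta_1+\theta_4=\theta_2+\theta_3$. This gives
$$
(\delta,\sigma)=
\begin{cases}
\big(\theta_2+\theta_3,\ (m-1)\theta_2+m\theta_3\big)&\text{if }\theta_1=0,\\
\big(\theta_2,\ (m-1)\theta_2+(m+1)\theta_3\big)&\text{if }\theta_4=0.
\end{cases}
$$
The number $m\theta_3-\delta$ belongs to $\N$ and is less than $\sigma$. We are done if it is positive, so assume that $\delta=m\theta_3$. Let $N=(m+1)\theta_2-\delta$, which is an integer by \eqref{relOdd}.

If $\theta_1=0$, then $\theta_2=(m-1)\theta_3$, so $N=(m^2-m-1)\theta_3$ and $\sigma=(m^2-m+1)\theta_3$. If $\theta_4=0$, then $\theta_2=m\theta_3$, so $N=m^2\theta_3$ and $\sigma=(m^2+1)\theta_3$. Either way $\sigma>N\ge1$.
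\end{proof}

\begin{nothing}
\textbf{Conclusion.} By Lemmas \ref{QFLemma}--\ref{oddT}, each of the systems (i)--(iv) satisfies (Q), (T) and (F). Theorem A is proved. \hfill$\square$
\end{nothing}

\end{document}
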